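\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sq}{\hfill$\square$\smallskip}

\begin{document}

\title[Finite images of elliptic braid groups]
{Finite images of elliptic braid groups\\ in DAHA modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all irreducible modules of the double affine Hecke algebra of
$GL_n$, for any $n\ge 3$ and any parameters $q,t$, in which the elliptic
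braid group acts through a finite group. Apart from two elementary cases,
$t$ must be a root of unity of order $4$, $6$ or $10$. Up to natural
symmetries, the list consists of four infinite series, five string modules
and four sporadic modules. The last nine occur at $q=1$ for $n\le 5$.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{\sc Introduction}

The double affine Hecke algebra, {\em DAHA\,}, of $GL_n$ is obtained by
imposing a quadratic relation on a central extension of the braid group of
the torus, the {\em elliptic braid group\,}. Every DAHA module is therefore
a representation of this group. We determine when its image is finite,
which gives a Schwarz list for the DAHA of $GL_n$ for all $n\ge 3$.
\smallskip

{\sf Earlier work.}
For the usual braid group and Hecke algebra, the question goes back to
Jones \cite{Jo}. It was answered in \cite{Jo,BW,GJ,FLW}; see also
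\cite{Ro}. Infinite series of finite images occur there when $t$ has order
$4$ or $6$, and there is an icosahedral case of order $10$.

For the torus, the closest work is Cherednik's paper \cite{Ch2}. He
describes the finite images for the rigid modules of type $A_1$ at roots of
unity, in connection with the action of the absolute Galois group. We know
of no classification in higher ranks. It is not a formal consequence of the
planar one: the elements $X_i,Y_i$ can have infinite order when the usual
braid group acts through a finite group, and DAHA modules can vary in
continuous families. We assume neither rigidity nor any relation between
$q$ and $t$.
\smallskip

{\sf The list.}
The cases where $t=1$ or the generators $T_i$ act by scalars are
elementary. The other finite images are of three kinds
(Theorem \ref{MAIN}).

The {\em path modules\,} are spanned by the trajectories of $N$ particles
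on a ring with $\ell$ sites, where $\ell$ is the order of $t$ and
$(\ell,N)=(4,2)$, $(6,2)$, $(6,3)$, $(6,4)$. They are the counterparts of
the planar series, and their finiteness was to be expected. For $n\ge 6$
there is nothing else.

For $n\le 5$ and $q=1$ there are five {\em string modules\,} and four
{\em sporadic modules\,}, all of dimension $n!$. The sporadic ones are
isolated members of continuous families of unitary modules. Their
parameters involve $\sqrt{-15}$ and $\sqrt{-2}$, and need not be roots of
unity.
\smallskip

{\sf The method.}
Finiteness is proved by the classical combination of integrality with the
unitarity of all Galois conjugates, as in \cite{BH}. The modules are
written in Young's orthogonal form, following \cite{We,Ram,SV} and
\cite{Ch1}. In the opposite direction, the finite subgroups of $PGL_2(\C)$
restrict the ratios of neighbouring eigenvalues of the $X_i$. The
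intertwiners propagate these restrictions around the affine Dynkin diagram.
This leaves the path modules and a few families at $q=1$. The latter are
decided by averaging the eigenvalue of $Y_1+\cdots+Y_n$ over a Dehn twist
of the torus.

We do not treat $n=2$ or other root systems, and we do not compute the
orders of the resulting finite groups.

\section{\sc Unitary modules}

\subsection{\bf Definition of DAHA}
Fix $n\ge 3$ and $q,t^{1/2}\in\C^*$, and put $c=t^{1/2}-t^{-1/2}$.
Congruences between indices are modulo $n$. We write $\imath=\sqrt{-1}$,
and $\mu_m$ for the group of $m$th roots of unity.

\begin{definition}
The algebra $\cH$ is generated by $T_i=T_{i+n}$, by pairwise commuting
invertible $X_i$ with $X_{i+n}=qX_i$ $(i\in\Z)$, and by an invertible
$\pi$, subject to the relations

(o)\ \ $(T_i-t^{1/2})(T_i+t^{-1/2})=0$;

(i)\ \ $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$, and $T_iT_j=T_jT_i$ for
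$j\not\equiv i\pm1$;

(ii)\ $T_iX_iT_i=X_{i+1}$, and $T_iX_j=X_jT_i$ for $j\not\equiv i,i+1$;

(iii) $\pi T_i\pi^{-1}=T_{i+1}$ and $\pi X_i\pi^{-1}=X_{i+1}$.
\end{definition}

Let $\cB\subset\cH^\times$ be the group generated by the $T_i,X_i$ and
$\pi$. We set
\begin{equation}\label{Ydef}
Y_i=T_{i-1}\cdots T_1\,\pi\,T_{n-1}^{-1}\cdots T_i^{-1}
\qquad(1\le i\le n).
\end{equation}
These elements commute, and $Y_1\cdots Y_n=\pi^n$. We use two theorems from
\cite{Ch1}, rewritten in this normalization.

The {\em PBW theorem\,}: every element of $\cB$ is a linear combination,
with coefficients in $\Z[q^{\pm1},t^{\pm1/2}]$, of products
$X^\alpha T_\sigma Y^\beta$. Here $\alpha,\beta\in\Z^n$, and $T_\sigma$ for
$\sigma\in S_n$ is the standard basis of the finite Hecke algebra.

The {\em duality\,}: $\cH$ has a $\C$-linear anti-involution $\varphi$ that
fixes $T_1,\ldots,T_{n-1}$ and exchanges $X_i$ with $Y_i$ for
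$1\le i\le n$.

We will also use the automorphism
$$
\tau:\quad X_i\mapsto X_i,\qquad T_i\mapsto T_i\ \ (1\le i<n),\qquad
\pi\mapsto X_1\pi .
$$

\subsection{\bf Finite modules}
Modules are finite-dimensional and irreducible unless stated otherwise.
Since $X_1$ is conjugate to $qX_1$, the parameter $q$ is then a root of
unity; its order is denoted by $d$. A module is {\em unitary\,} if $\cB$
preserves a positive definite Hermitian form. It is {\em finite\,} if the
image of $\cB$ is finite. Finite modules are unitary.

The following operations preserve finiteness:
\begin{itemize}
\item {\em rescaling\,} all $X_i$ by one root of unity, and $\pi$ by
another;
\item {\em twisting\,} by $\tau^{\pm1}$;
\item passing to the {\em dual\,} space, with $\cH$ acting through
$\varphi$;
\item {\em Galois conjugation\,} by an automorphism of $\C$, which also
acts on $q,t^{1/2}$.
\end{itemize}
Modules related by a chain of such operations are called
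{\em equivalent\,}.

\begin{lemma}\label{CRIT}
Let $V$ be given by matrices over $\overline{\Q}$, and let all its Galois
conjugates be unitary. If $t$ and all eigenvalues of the $X_i,Y_i$ are
roots of unity, then $V$ is finite.
\end{lemma}

{\it Proof.} The $X_i,Y_i$ are diagonalizable, so they have finite order.
By the PBW theorem, the image of $\cB$ lies in a finitely generated
additive group of matrices over a number field $K$. Such a group is
discrete in the space of matrices over $K\otimes\R$. The image of $\cB$ is
bounded there. \sq

Two cases are elementary. If $t=1$, then $T_1,\ldots,T_{n-1}$ generate a
quotient of $S_n$, which permutes the $X_i$ and the $Y_i$, and the latter
commute up to powers of $q$. The module is finite if and only if $X_1$ and
$Y_1$ have finite order.

If the $T_i$ act by a scalar, we call the module {\em scalar\,}. Then
$X_{i+1}=t^{\pm1}X_i$ and $q=t^{\pm n}$. The module is finite if and only
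if $t$, $X_1$ and $\pi$ have finite order. For $t=-1$ every unitary module
is scalar. From now on, $|t|=1$ and $t\ne\pm1$.

\subsection{\bf The orthogonal form}
By a {\em sequence\,} we mean $x=(x_j)_{j\in\Z}$ with $|x_j|=1$ and
$x_{j+n}=qx_j$. Its {\em labels\,} are $z_i=x_{i+1}/x_i$. A label is
{\em free\,} if it differs from $t^{\pm1}$. For $|z|=1$, $z\ne1$, put
\begin{equation}\label{wdef}
w(z)=\frac{t+t^{-1}-z-z^{-1}}{2-z-z^{-1}}=1-\frac{|1-t|^2}{|1-z|^2}.
\end{equation}

Let $\widehat W$ be the group of bijections $\ve$ of $\Z$ with
$\ve(j+n)=\ve(j)+n$. It is generated by the periodic transpositions
$s_i=(i,i+1)$ and the shift $\pi(j)=j-1$. It acts on sequences by
$(x\ve)_j=x_{\ve(j)}$. Passing from $x$ to $xs_i$ changes three labels:
\begin{equation}\label{fire}
(z_{i-1},\,z_i,\,z_{i+1})\ \mapsto\
(z_{i-1}z_i,\ z_i^{-1},\ z_iz_{i+1}).
\end{equation}

Indices $j,k$ are {\em linked\,} if $x_j/x_k=t^{\pm1}$. Let $\cE_x$ be the
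set of $\ve\in\widehat W$ such that every linked pair appears in the list
$\ldots,\ve(0),\ve(1),\ldots$ in its natural order. The set
$G_x=\{g\in\cE_x\mid xg=x\}$ is a group. It acts freely on $\cE_x$ from the
left, and its orbits correspond to the distinct sequences $x\ve$.

A reduced decomposition of $\ve$ exchanges only the pairs inverted by
$\ve$. So for $\ve\in\cE_x$, all its partial products belong to $\cE_x$,
and all its transpositions are applied at free labels.

We call $x$ {\em admissible\,} if the labels of every $x\ve$,
$\ve\in\cE_x$, satisfy
\begin{equation}\label{adm}
z_i\ne1,\qquad z_iz_{i+1}\ne1,\qquad w(z_i)\ge0\qquad\hbox{for all } i.
\end{equation}
Suppose that $x$ is admissible and $G_x$ is abelian, and let $\chi$ be a
unitary character of $G_x$. The space $V(x,\chi)$ is spanned by symbols
$v_\ve$ $(\ve\in\cE_x)$ subject to $v_{g\ve}=\chi(g)v_\ve$. We set
\begin{equation}\label{young}
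\begin{aligned}
&X_iv_\ve=x_{\ve(i)}v_\ve,\qquad \pi v_\ve=v_{\ve\pi},\\
&T_iv_\ve=\frac{c}{1-z^{-1}}\,v_\ve+\sqrt{w(z)}\,v_{\ve s_i}
\quad\hbox{for}\quad z=x_{\ve(i+1)}/x_{\ve(i)} .
\end{aligned}
\end{equation}
The last term vanishes exactly when $\ve s_i\notin\cE_x$.

This is Young's orthogonal form; see \cite{We,Ram}. The defining relations
of $\cH$ reduce to its usual identities in ranks one and two. They hold
whenever any three consecutive terms are distinct, for any choice of square
roots depending only on the unordered pair of terms. For real square roots
the operators are unitary. The weight spaces are lines, connected to each
other by nonzero matrix entries, so $V(x,\chi)$ is irreducible.

\begin{proposition}\label{STRUCT}
Let $V$ be a unitary module and $x$ a weight of $V$, i.e.\ a joint
eigenvalue of the $X_j$.

(i) The sequence $x$ is admissible, and the weights of $V$ are the $x\ve$
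for $\ve\in\cE_x$. If $z_i$ is free, then every vector of weight $x$ lies
in an irreducible two-dimensional module over $T_i,X_i,X_{i+1}$. If no
label of $x$ is free, then $V$ is scalar.

(ii) If $G_x$ is abelian, then $V\simeq V(x,\chi)$ for some $\chi$.
\end{proposition}

{\it Proof.} Let $v\ne0$ belong to the weight space $V_x$. The relations
give
$$
X_{i+1}T_iv=x_iT_iv+c\,x_{i+1}v,\qquad
X_iT_iv=x_{i+1}T_iv-c\,x_{i+1}v.
$$
If $z_i=1$, then $X_{i+1}$ has a Jordan block, which is impossible. So
$$
\Phi_iv=T_iv-\frac{c}{1-z_i^{-1}}\,v
$$
is defined, and it belongs to $V_{xs_i}$. Distinct weight spaces are
orthogonal and $|c|=|1-t|$. Hence $\|\Phi_iv\|^2=w(z_i)\|v\|^2$. Also
$\Phi_i^2v=w(z_i)v$. Thus $w(z_i)\ge0$.

If $z_i$ is free, then $xs_i$ is a weight, and $v,\Phi_iv$ span the
required two-dimensional module. If $z_i=t$ or $z_i=t^{-1}$, then $T_iv$
equals $t^{1/2}v$ or $-t^{-1/2}v$ respectively.

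Suppose that $z_iz_{i+1}=1$. If these labels are free, then $xs_i$ has a
label $1$ by (\ref{fire}). Otherwise $T_i$ and $T_{i+1}$ multiply $v$ by
different scalars, contrary to the braid relation. This proves (\ref{adm})
for all weights.

It follows that all $x\ve$ with $\ve\in\cE_x$ are weights. Their weight
spaces span a submodule, hence all of $V$. If no label is free, then all
labels are equal by (\ref{adm}), and $V$ is scalar. This proves (i).

At free labels, put $\Psi_i=w(z_i)^{-1/2}\Phi_i$. These operators are
isometric and satisfy $\Psi_i^2=1$ and $\pi\Psi_i=\Psi_{i+1}\pi$. They
satisfy the braid relations wherever defined, since the intertwiners
$\Phi_i$ do \cite{Ch1,Ram}. For $\ve\in\cE_x$, define $v_\ve$ by applying
$\Psi_i$ and $\pi^{\pm1}$ to $v$ along a reduced decomposition of $\ve$.
The result does not depend on the decomposition, and (\ref{young}) holds.

The operators $v\mapsto v_g$ for $g\in G_x$ are unitary on $V_x$, and they
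commute because $G_x$ is abelian. Taking a common eigenvector for $v$, we
obtain a nonzero homomorphism $V(x,\chi)\to V$. \sq

\subsection{\bf Path modules}
In this section $t=e^{\pm2\pi\imath/\ell}$ with $\ell\ge3$, and
$q=t^\kappa$. Every sequence has period $dn$.

A sequence is {\em alternating\,} if its values form a coset of $\mu_\ell$
and, for each value $a$, the terms equal to $a$ and to $ta$ alternate. This
property is preserved by $\cE_x$, and it implies (\ref{adm}). An element of
$G_x$ shifts the occurrences of every value by the same number of steps.
Hence $G_x\simeq\Z$. This group contains $\pi^{dn}$.

Such sequences are the trajectories of a familiar particle model; cf.\
\cite{Po}. Write $x_i=\alpha t^{e_i}$ with $e_i\in\Z/\ell$. Let $\lambda_i$
be the set of $e\in\Z/\ell$ such that the first $e_j$ with $j>i$ belonging
to $\{e-1,e\}$ equals $e$. Then $\lambda_i$ is obtained from
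$\lambda_{i-1}$ by moving a particle from the site $e_i$ to the vacant site
$e_i+1$. Moreover, $\lambda_{i+n}=\lambda_i+\kappa$. The number
$N=|\lambda_i|$ is the same for all $i$ and for all $x\ve$, $\ve\in\cE_x$.
Adding up the positions of the particles, we get
\begin{equation}\label{Ncond}
0<N<\ell,\qquad n\equiv N\kappa\pmod{\ell}.
\end{equation}

\begin{proposition}\label{PATH}
(i) For every $N$ satisfying (\ref{Ncond}), there is an alternating
sequence $x$ with values in $\mu_\ell$ and $N$ particles. Any other one is
$x\ve$ for some $\ve\in\cE_x$.

(ii) Let $x$ be a weight of a unitary module. If $dn\ge\ell$, then $x$ is
alternating. If $dn<\ell$, then $x_1,\ldots,x_{dn}$ are pairwise distinct.
\end{proposition}

{\it Proof.} Lift the particles from $\Z/\ell$ to $\Z$, and number them in
increasing order. Let $(b,p)$ denote the jump of particle $b$ from the site
$p$, considered modulo $(N,\ell)$. A trajectory lists every jump exactly
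once. The order of the jumps from two neighbouring sites is forced:
\begin{equation}\label{forced}
\cdots,\ (b,p),\ (b,p+1),\ (b-1,p),\ (b-1,p+1),\ \cdots .
\end{equation}
Write $n=N\kappa+s\ell$. Advancing the time by $n$ takes $(b,p)$ to
$(b-s,p+\kappa)$. So any two trajectories differ by an element of $\cE_x$.

To construct one, order the jumps by the value of $Np-\ell b$. This
function increases along (\ref{forced}), and the above translation adds $n$
to it. It takes each multiple of $\gcd(N,\ell)$ exactly $\gcd(N,\ell)$
times. Breaking ties in a translation-invariant way, we obtain an
enumeration of period $n$. This proves (i).
\smallskip

{\sf Equal terms.} We claim that if $i<j$, $i\not\equiv j$ and
$x_i=x_j=a$, then both $ta$ and $t^{-1}a$ occur between $i$ and $j$.

Take a counterexample with $j-i$ minimal among all weights of the module.
Say $ta$ does not occur. Then $j-i\ge3$ by (\ref{adm}), and $a$ does not
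occur between $i$ and $j$ by minimality. If $z_i$ were free, $xs_i$ would
contain a shorter counterexample. So $x_{i+1}=t^{-1}a$, and likewise
$x_{j-1}=t^{-1}a$.

If $i+1\not\equiv j-1$, then minimality provides a term $a$ between these
two positions. If $i+1\equiv j-1$, then $j-i-2$ is a period of $x$, and
$x_{j-2}=a$. Both conclusions are contradictions.
\smallskip

{\sf Distinct terms.} The coset $x_j\mu_\ell$ depends only on $j$ modulo
$n$. Let $x_j$ and $x_k$ lie in different cosets. List one period of the
indices belonging to the coset of $x_j$, in their natural order, ending
with $j$. Continue with one period of the remaining indices, in their
natural order, beginning with $k$. This defines an element of $\cE_x$ that
makes $j$ and $k$ adjacent.

By (\ref{adm}), the angle between $x_j$ and $x_k$ is at least $2\pi/\ell$.
The same is true for distinct values in one coset. So $x$ takes at most
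$\ell$ values, and if it takes $\ell$ values, they form a coset.

Let $m(a)$ be the multiplicity of $a$ among $x_1,\ldots,x_{dn}$. If
$m(a)\ge2$, then consecutive occurrences of $a$ are not congruent modulo
$n$. So every gap between them contains $ta$, and $m(ta)\ge m(a)$. Going
around the coset, we see that all these multiplicities are equal. Hence $x$
is alternating and $dn\ge2\ell$. If $m(a)\le1$ for all $a$, then
$dn\le\ell$, and $x$ is alternating in the case of equality. \sq

The {\em path module\,} $V_N$ is $V(x,1)$ for a sequence $x$ from (i). It
is scalar exactly for $N=1$ and $N=\ell-1$. Bases of this kind appear for
generic parameters in \cite{SV,JV}.

\subsection{\bf The case $q=1$}
Let $a=(a_1,\ldots,a_n)$ consist of distinct numbers, and let
$u\in(\C^*)^n$. Put $w_{jk}=w(a_j/a_k)$, using the first expression in
(\ref{wdef}). The module $\cU(a,u)$ has a basis $v_J$ indexed by the
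orderings $J=(j_1,\ldots,j_n)$ of $\{1,\ldots,n\}$. The elements
$X_1,\ldots,X_n$ and $T_1,\ldots,T_{n-1}$ act as in (\ref{young}), with
$v_J$ of weight $(a_{j_1},\ldots,a_{j_n})$, and
$$
\pi\,v_{(j_1,\ldots,j_n)}=u_{j_n}\,v_{(j_n,j_1,\ldots,j_{n-1})}.
$$
It is unitary if $|a_j|=|u_j|=1$ and all $w_{jk}\ge0$. Twisting by $\tau^k$
replaces $u_j$ by $a_j^ku_j$.

Assume these unitarity conditions. Join $j$ and $k$ if $a_j/a_k=t^{\pm1}$,
and suppose that this graph is a union of paths, called {\em strings\,}. An
ordering orients the graph. Orderings with the same orientation are related
by transpositions at free labels, and $\pi$ turns a sink into a source. All
orientations of a forest are related by the latter moves. So $\cU(a,u)$ is
irreducible.

For its weight $x$, the group $G_x$ consists of the translations
$j\mapsto j+nk_j$ with $k_j$ constant along the strings. By
Proposition \ref{STRUCT}, every unitary module with this weight is some
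$\cU(a,u)$. It depends only on $a$ and on the products of the $u_j$ over
the strings.

The elementary symmetric functions of $X_1,\ldots,X_n$ are central when
$q=1$. By duality, so are those of $Y_1,\ldots,Y_n$. We denote the
eigenvalues of the latter by $E_1,\ldots,E_n$. They are the Ruijsenaars
Hamiltonians; cf.\ \cite{Ru,Ob,FK}.

\begin{lemma}\label{HAM}
In $\cU(a,u)$ one has $E_n=u_1\cdots u_n$ and
\begin{equation}\label{ham}
E_1=\sum_j r_ju_j,\quad r_j=\prod_{k\ne j}\sqrt{w_{jk}},\qquad
E_2=\sum_{j<k}u_ju_k\prod_{l\ne j,k}\sqrt{w_{jl}}\sqrt{w_{kl}}.
\end{equation}
\end{lemma}

{\it Proof.} The first formula follows from $Y_1\cdots Y_n=\pi^n$. For the
others, by continuity we may take $a$ generic. Then the module is
irreducible, and $E_r$ is any diagonal entry of the corresponding operator.

By (\ref{Ydef}), the vector $Y_iv_J$ is linear in $u$, and involves
$u_{j_1}$ only for $i=1$. The coefficient of $u_{j_1}$ comes from moving
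$j_1$ past all the other entries. It equals $r_{j_1}$. Since $J$ is
arbitrary, this gives $E_1$.

For $i<j$, we have
$$
Y_iY_j=(T_{j-1}\cdots T_1)(T_i\cdots T_2)\,\pi^2\,
(T_{n-2}^{-1}\cdots T_{j-1}^{-1})(T_{n-1}^{-1}\cdots T_i^{-1}).
$$
Applied to $v_J$, this brings both $j_1$ and $j_2$ to the last two places
only if $(i,j)=(1,2)$. In that case it simplifies to
$\pi^2(T_{n-2}^{-1}\cdots T_1^{-1})(T_{n-1}^{-1}\cdots T_2^{-1})$. Reading
off the coefficient of $u_{j_1}u_{j_2}$ gives $E_2$. \sq

In a unitary module, $E_{n-r}=E_n\overline{E_r}$. So for $n\le4$ the lemma
determines the spectrum of the $Y_i$.

\section{\sc The classification}

\subsection{\bf Main theorem}
Below, $\omega=e^{2\pi\imath/3}$ and $\zeta=e^{2\pi\imath/8}$.

\begin{theorem}\label{MAIN}
Let $n\ge3$ and $t\ne1$, and let $V$ be an irreducible module that is not
scalar. Then $V$ is finite if and only if it is equivalent to one of the
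following modules, in which $t=e^{2\pi\imath/\ell}$.

(i) {\sf Path modules.} The modules $V_N$, where $q=t^\kappa$,
$n\equiv N\kappa\pmod\ell$ and
$$
(\ell,N)=(4,2),\ (6,2),\ (6,3),\ (6,4).
$$

(ii) {\sf String modules.} For $q=1$, the modules $\cU(a,u)$ with
$a=(1,t,\ldots,t^{n-1})$, $u=(1,\ldots,1)$ and
$$
(n,\ell)=(3,4),\ (3,6),\ (3,10),\ (4,6),\ (5,6).
$$

(iii) {\sf Sporadic modules.} For $q=1$ and $\ell=6$, the following four
modules $\cU(a,u)$:
\begin{align*}
&(A)\quad a=(1,\omega,\omega^2), &&u=(1,v,\bar v),
\quad v=(1+\sqrt{-15})/4;\\
&(B)\quad a=(1,\imath,-\imath), &&u=(1,\zeta,\zeta^3);\\
&(C)\quad a=(1,t,-1,-t), &&u=(1,1,1,1);\\
&(D)\quad a=(1,\imath,-1,-\imath), &&u=(\bar v,-\bar v,v,-v),
\quad v=(1+\sqrt{-2})/\sqrt3 .
\end{align*}
\end{theorem}

{\it Proof.} For $\ell=6$ we will repeatedly use the following values of
(\ref{wdef}):
\begin{equation}\label{wtable}
\begin{array}{c|cccccc}
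\arg(z)/2\pi&\ \pm\frac16\ &\ \pm\frac13\ &\ \frac12\ &\ \pm\frac14\ &
\pm\frac15&\pm\frac25\\[3pt]\hline
\rule{0pt}{15pt}w(z)&0&\frac23&\frac34&\frac12&
\frac{5-\sqrt5}{10}&\frac{5+\sqrt5}{10}
\end{array}
\end{equation}

{\sf The listed modules are finite.} We check the hypotheses of
Lemma \ref{CRIT}. All matrix entries are algebraic, and the eigenvalues of
the $X_i$ are roots of unity.

For $\ell=4,6$, the numbers $w(z)$ that occur are rational and nonnegative.
For $\ell=10$, the only nonzero one is $w(t^2)=1-(2+t+t^{-1})^{-1}$. It is
totally positive, since the conjugates of $2+t+t^{-1}$ are
$(5\pm\sqrt5)/2$. All conjugates of the $u_j$ have absolute value $1$. So
every Galois conjugate is given by the same formulas with real square
roots, and is unitary.

It remains to consider the eigenvalues of the $Y_i$. In (i) we have
$dn\ge\ell$, since all elements of $\mu_\ell$ occur in the weights. The
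dual module is unitary, so its weights are alternating by
Proposition \ref{PATH}. Hence the ratios of the terms of any $Y$-weight lie
in $\mu_\ell$. Their product is an eigenvalue of $\pi^n$, and
$\pi^{dn}=1$. So these terms are roots of unity.

In (ii), the module depends only on $u_1\cdots u_n$. So rescaling $\pi$ by
an element of $\mu_n$ does not change it. The spectrum of the $Y_i$ is
therefore a coset of $\mu_n$, with product $1$.

In (iii), Lemma \ref{HAM} and (\ref{wtable}) give the following values:
$$
\begin{array}{c|c|c}
&(E_1,\ldots,E_n)&\hbox{spectrum of the }Y_i\\\hline
(A)&(1,1,1)&1,\ \pm\imath\\
(B)&(t,t^2,t^3)&t,\ \pm\imath t\\
(C)&(0,1,0,1)&\pm\omega,\ \pm\omega^2\\
(D)&(0,0,0,1)&\pm\zeta,\ \pm\zeta^3
\end{array}
$$
For instance, in (D) one has
$E_2=-\frac38(v+\bar v)^2+\frac12=0$. Thus all the listed modules are
finite.
\smallskip

Conversely, let $V$ be finite and not scalar. Then $t$ is a root of unity
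of some order $\ell\ge3$. By Proposition \ref{STRUCT}, $V$ has a weight
with a free label.
\smallskip

{\sf Free labels.} Let $z=z_i$ be a free label of a weight. In the
two-dimensional module from Proposition \ref{STRUCT}, the elements $T_i$
and $X_i$ generate a finite noncyclic subgroup of $PGL_2(\C)$. Their orders
there are the order $p\ge3$ of $-t$ and the order $r$ of $z$.

If this subgroup is dihedral, then $T_i$ is a rotation and $r=2$. Otherwise
it is $A_4$, $S_4$ or $A_5$. Then $p,r\le5$ and $\{p,r\}\ne\{4,5\}$. The
values $p=3,4,5$ correspond to $\ell=6,4,10$.

The case $p=r=4$ is impossible, since $z$ is free. If $p=r=5$, pass to the
conjugate of $V$ with $t=e^{3\pi\imath/5}$. It is unitary, and $w(z)>0$
forces $z=t^{\pm2}$. So the possible free labels are as follows:
\begin{equation}\label{schwarz}
\begin{array}{l|l}
\ell=6&\hbox{roots of unity of order }2,3,4,5\\
\ell=4&\hbox{roots of unity of order }2,3\\
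\ell=10&\hbox{roots of unity of order }2,3,\hbox{ and }t^{\pm2}\\
\hbox{other }\ell&-1
\end{array}
\end{equation}
Let $\Lambda$ be the union of this set with $\{t,t^{-1}\}$. By
(\ref{fire}),
\begin{equation}\label{rule}
z_{i\pm1}\in\Lambda\ \hbox{ and }\ z_iz_{i\pm1}\in\Lambda
\quad\hbox{whenever } z_i \hbox{ is free}.
\end{equation}
In the last row of (\ref{schwarz}), this requires $-t^{\pm1}\in\Lambda$,
that is, $t^2=-1$. So that row does not occur, and $\ell\in\{4,6,10\}$.
\smallskip

{\sf Labels that are not powers of $t$.} Suppose that a weight $x$ has such
a label. Its order $m$ is $3$ if $\ell=4,10$, and is $4$ or $5$ if
$\ell=6$. Comparing orders in (\ref{rule}), we see that both neighbours of
any label of order $m$ lie in $\mu_m$.

For $m=3,5$, it follows that all labels of $x$ lie in $\mu_m$. The same is
true for $m=4$. Indeed, let $z_i=\pm\imath$ and $z_{i+1}=-1$. The label of
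$xs_i$ at $i+1$ has order $4$, whence $z_{i+2}\in\mu_4$. By (\ref{adm}),
$z_{i+2}\ne-1$. So $z_{i+2}$ again has order $4$, and we can continue.

Thus no two indices are linked, and $\cE_x=\widehat W$. Any two
noncongruent indices can be made adjacent, so they carry different values.
The terms $x_1,\ldots,x_{dn}$ are therefore distinct elements of one coset
of $\mu_m$. As $n\ge3$ and $m\le5$, we get $q=1$ and $n\le m$.
\smallskip

{\sf Labels that are powers of $t$.} Now let all labels of all weights be
powers of $t$. Then $q$ is a power of $t$.

Let $\ell=10$. The exponents of the labels belong to $\{\pm1,\pm2,5\}$
modulo $10$. By (\ref{rule}), the exponent $5$ does not occur, and both
neighbours of $\pm2$ are $\mp1$. So some weight has consecutive exponents
$-1,2,-1$, which (\ref{fire}) turns into $1,-2,1$. If $n\ge4$, the next
exponent is unchanged. It must belong to $\{-1,2\}$ and also to $\{1,-2\}$,
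which is impossible. Hence $n=3$ and $q=1$, and the values of the weight
are proportional to $1,t,t^2$.

Let $\ell=4$ or $6$, so that $t=e^{\pm2\pi\imath/\ell}$. If $dn\ge\ell$,
then the weights are alternating by Proposition \ref{PATH}, and
$V\simeq V(x,\chi)$. The values of $x$ are roots of unity. The character
$\chi$ has finite order, because $\pi^{dn}$ does. Rescaling the $X_i$ and
$\pi$, we can take $x$ with values in $\mu_\ell$ and $\chi=1$. So $V$ is
equivalent to a module from (i). If $dn<\ell$, then $q=1$ and
$x_1,\ldots,x_n$ are distinct.
\smallskip

{\sf Averaging over twists.} It remains to consider $q=1$ and the five
pairs $(n,\ell)$ listed in (ii). By Galois conjugation, we take
$t=e^{2\pi\imath/\ell}$. There are no scalar modules and no path modules
here.

We have shown that each finite module is $\cU(a,u)$ with $|u_j|=1$. Up to
rescaling, $a$ is
\begin{itemize}
\item a string $1,t,\ldots,t^{n-1}$ or the set $\mu_3$, if $\ell=4,10$;
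\item an $n$-element subset of $\mu_4$, $\mu_5$ or $\mu_6$, if $\ell=6$.
\end{itemize}
We call the class of $a$ under rescaling the {\em type\,} of $X$. If it is
a single string, then $V$ is equivalent to a module from (ii).

The duals of all twists of $V$ are finite. So the spectrum of the $Y_i$ in
every twist also has one of these types. Let
$$
\theta_k=\Bigl|\sum_j r_ja_j^ku_j\Bigr|^2
$$
be the value of $|E_1|^2$ in the $k$th twist. It is an algebraic integer.
If $a\subset\mu_m$, then by the orthogonality of characters
\begin{equation}\label{parseval}
\theta_0+\cdots+\theta_{m-1}=m\sum_j r_j^2 .
\end{equation}

For $(n,\ell)=(3,4),(3,10),(5,6)$, the only types are the string and
$\mu_n$. If $X$ has type $\mu_n$, then all $r_j>0$. So $\theta_k\ne0$ for
some $k$. In this twist $Y$ is not of type $\mu_n$, so it is a string.
Passing to the dual, we arrive at (ii).
\smallskip

{\sf The case $n=3$, $\ell=6$.} We write $\{j,k,\ldots\}/m$ for the set of
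the corresponding powers of $e^{2\pi\imath/m}$. For the types
$\{0,1,3\}/6$ and $\{0,1,4\}/6$, only one $r_j$ is nonzero, and
$\theta_0=\frac23\cdot\frac34=\frac12$. So they do not occur.

The other types are listed below, where $\phi=(1+\sqrt5)/2$. The last row
is the sum (\ref{parseval}), computed from (\ref{wtable}).
$$
\begin{array}{c|ccccc}
\hbox{type}&\hbox{string}&\mu_3&\{0,1,2\}/4&\{0,1,2\}/5&\{0,2,4\}/5\\\hline
\rule{0pt}{13pt}|\sum a_j|^2&4&0&1&\phi^2&\phi^{-2}\\
\sum\theta_k&0&4&4&2+\phi^{-2}&2+\phi^2
\end{array}
$$
Each $\theta_k$ is an entry of the middle row, and it determines the type
of $Y$ in that twist. In the last two columns, the five numbers $\theta_k$
must be $0,0,1,1,\phi^{\mp2}$. So in these cases $V$ is equivalent to a
module with $X$ of type $\mu_3$.

Let $a=(1,\omega,\omega^2)$, so that $r_j=2/3$. The $\theta_k$ are $4,0,0$
or $1,\phi^2,\phi^{-2}$ in some order. The first possibility leads to (ii).
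In the second, we twist and rescale so that the spectrum of the $Y_i$ is
$1,\pm\imath$. Then $u_1+u_2+u_3=3/2$ and $u_1u_2u_3=1$. Since $|u_j|=1$,
the $u_j$ are the roots of
$$
u^3-\tfrac32u^2+\tfrac32u-1=(u-1)(u^2-\tfrac12u+1).
$$
Rescaling the $X_i$ by $\omega$ permutes the $u_j$ cyclically. A Galois
conjugation fixing $t^{1/2}$ and $\sqrt6$ exchanges the two nonreal roots.
We obtain (A).

The remaining possibility is that $a=(1,\imath,-\imath)$ and all
$\theta_k=1$. Here $r_1=1/2$ and $r_2=r_3=\sqrt{3/8}$. Since $\theta_k$
does not depend on $k$,
$$
u_2\bar u_3+u_3\bar u_2=0,\qquad u_2\bar u_1+u_1\bar u_3=0 .
$$
Hence $u_2u_3=-u_1^2$, and $u_1^3=-E_3$ is a root of unity. Rescale so that
$u_1=1$. Then $u_3=-\bar u_2$ and $u_2^4=-1$. These four solutions are
twists of (B).
\smallskip

{\sf The case $n=4$, $\ell=6$.} For the type $\{0,1,2,4\}/6$ we have
$\theta_0=\frac23\cdot\frac34\cdot\frac23=\frac13$, so it does not occur.
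The other types are as follows:
$$
\begin{array}{c|cccc}
\hbox{type}&\hbox{string}&\mu_4&\{0,1,3,4\}/6&\{0,1,2,3\}/5\\\hline
\rule{0pt}{13pt}|\sum a_j|^2&3&0&0&1\\
\sum\theta_k&0&3&0&2
\end{array}
$$

Let $a=(1,t,-1,-t)$. Then $E_1=0$ and $E_2=\frac12(u_1u_2+u_3u_4)$. So $Y$
has type $\mu_4$ or $\{0,1,3,4\}/6$. In the latter case $|E_2|=1$, whence
$u_1u_2=u_3u_4$. Rescaling $\pi$ gives (C). In the former case, the dual
module has $X$ of type $\mu_4$.

Let $X$ have type $\{0,1,2,3\}/5$. Then $\theta_k=0$ for some $k$. The type
of $Y$ in this twist is not $\{0,1,3,4\}/6$, since otherwise the dual
module would have $E_1=0$ by the preceding paragraph. So we again reach
$\mu_4$.

Finally, let $a=(1,\imath,-1,-\imath)$, so that $r_j^2=3/16$. If some
$\theta_k$ equals $3$, we arrive at (ii). Otherwise we may twist so that
$\theta_0=0$ and $\theta_1=\theta_2=\theta_3=1$.

Four unit vectors with zero sum form two opposite pairs. If $u_3=-u_1$,
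then $u_4=-u_2$ and $\theta_2=0$, which is excluded. So, rescaling the
$X_i$ by $\imath$ if necessary, we have $u=(v',-v',v,-v)$. The number
$E_4=(vv')^2$ is a root of unity. After rescaling $\pi$, we may assume that
$v'=\bar v$. Then
$$
1=\theta_2=\tfrac34(v+\bar v)^2,\qquad\hbox{whence}\qquad
v=\pm(1\pm\sqrt{-2})/\sqrt3 .
$$
The two signs are changed by rescaling $\pi$ and the $X_i$ by $-1$. We
obtain (D), and the proof is complete. \sq

\subsection{\bf Examples}
Let $\ell=4$ and $N=2$. Condition (\ref{Ncond}) says that $n$ is even and
$\kappa\equiv n/2\pmod2$. The two particles occupy opposite sites at every
second moment, and there are two ways of passing from one such position to
the next. So $\dim V_2=2^{n/2+2}$. For odd $n\ge5$, every finite module
with $t=\pm\imath$ is scalar.

In the module (A), the parameter $v$ is not an algebraic integer.
Nevertheless, formula (\ref{ham}) gives the values
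$$
E_1=1,\qquad \frac{1-\sqrt5}{2},\qquad \frac{1+\sqrt5}{2}
$$
for its three twists. The first is the sum of three fourth roots of unity,
and the other two are sums of three fifth roots of unity. So the image of
$\cB$ in this six-dimensional module contains elements of orders $3$, $4$
and $5$.

The theorem also shows that a finite module with $n\ge3$ and $t\ne1$ exists
only if $q$ is a power of $t$.

\end{document}
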